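\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[round]{natbib}
\usepackage[ruled,vlined]{algorithm2e}
\DontPrintSemicolon
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\core}[1]{\widehat{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rev}{\mathit{rev}}
\newcommand{\dis}{\mathit{dis}}
\newcommand{\hcc}{\mathit{hcc}}
\newcommand{\OPT}{\texttt{OPT}}

\title{Hierarchical Clustering Sketches via Marked Leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Vainstein et al.\ proved that the \emph{Revenue} and \emph{Dissimilarity} objectives for Hierarchical Clustering (HC) can be approximated within $1-\epsilon$, on every instance, by trees whose number of internal nodes depends only on $\epsilon$. They deduced approximation schemes for instances whose weights are not all small. We give a short, self-contained proof of these results. We mark every $m$-th leaf of an optimal tree, from left to right, and keep the tree that the marks induce. Both structural theorems then follow from the fact that two clusters are nested or disjoint. Elementary sampling turns the same construction into a single algorithm for Revenue, Dissimilarity and Hierarchical Correlation Clustering, with running time $2^{\mathrm{poly}(1/\epsilon)}n^{O(1)}$ on instances of constant average weight.
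\end{abstract}

\section{INTRODUCTION}

Hierarchical Clustering (HC) describes a data set at all scales at once, by a rooted tree whose leaves are the data points. Following \citet{Das16}, the quality of such a tree is often measured by an objective function. The input is a set $V$ of $n$ points and a weight $w_{ij}\in[0,1]$ for each pair. For a binary tree $T$, let $T_{ij}$ be the set of leaves below the lowest common ancestor (LCA) of $i$ and $j$. When weights express similarity, \citet{MW17} maximize the \emph{Revenue}
\begin{equation}
\tag{\texttt{Rev-HC}}\label{eq:rev}
\rev(T)=\sum_{i<j}w_{ij}\,(n-|T_{ij}|).
\end{equation}
When they express dissimilarity, \citet{CKMM19} maximize the \emph{Dissimilarity}
\begin{equation}
\tag{\texttt{Dis-HC}}\label{eq:dis}
\dis(T)=\sum_{i<j}w_{ij}\,|T_{ij}|.
\end{equation}
\citet{VCCRMA21} combine the two in \emph{Hierarchical Correlation Clustering}, where each pair has two weights $w^s_{ij},w^d_{ij}\in[0,1]$ and one maximizes
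\begin{equation}
\tag{\texttt{HCC}}\label{eq:hcc}
\hcc(T)=\sum_{i<j}w^s_{ij}\,(n-|T_{ij}|)+\sum_{i<j}w^d_{ij}\,|T_{ij}|.
\end{equation}
The special case $w^s_{ij}+w^d_{ij}=1$ is called $\texttt{HCC}^{\pm}$.

The \emph{sketch} of a tree is what remains when its leaves are deleted. The main result of \citet{VCCRMA21} is that for \ref{eq:rev} and for \ref{eq:dis}, whatever the weights, some tree with a constant-sized sketch is nearly optimal. Their proof cuts the optimal tree recursively along balanced edges, colors nodes blue and green, counts the green nodes by a degree argument, and contracts the uncolored components. A case analysis for each objective then tracks the LCAs of three points through the contraction. The resulting algorithms call the general graph partition tester of \citet{GGR98}. This suggests a question:

\begin{center}
\emph{Can a good sketch be read directly off the optimal tree?}
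\end{center}

We show that it can: the tree induced by equally spaced leaves is such a sketch.

\medskip
\noindent\textbf{Contributions of this paper.} With respect to the structure of near-optimal trees:
\begin{itemize}
\item We prove both sketch theorems of \citet[Theorems 3.1 and 4.1]{VCCRMA21} for arbitrary weights, including their bounds on the numbers of nodes and children (Theorems~\ref{thm:rev} and~\ref{thm:dis}). Both rest on one short lemma, Lemma~\ref{lem:frames}.
\end{itemize}
With respect to algorithms:
\begin{itemize}
\item We give one additive approximation scheme for \ref{eq:hcc} (Theorem~\ref{thm:additive}). It implies their schemes for \ref{eq:rev}, \ref{eq:dis} and $\texttt{HCC}^{\pm}$ (Corollary~\ref{cor:epras}). The running time is exponential in a power of $1/\epsilon$, whereas the bound in their analysis is doubly exponential.
\end{itemize}
No outside theorem is used beyond elementary probability. We do not revisit their hardness results or their $0.4767$ approximation, which do not involve sketches.

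\medskip
\noindent\textbf{Techniques.} Draw the tree in the plane, so that each cluster is an interval of leaves, and mark every $m$-th leaf. The marks induce a binary tree with at most $n/m$ leaves. The points that branch off along one edge of this induced tree fill two unmarked intervals, so there are fewer than $2m$ of them. We rearrange these points along their edge and change nothing else.

\emph{Revenue setting.} We gather them in one star. No set $T_{ij}$ grows by more than $2m$.

\emph{Dissimilarity setting.} We deal them at random into $q$ stars. No set $T_{ij}$ shrinks by more than $2m$ unless $i$ and $j$ land in the same star, which has probability at most $1/q$.

\medskip
\noindent\textbf{Related Work.} The closest work is that of \citet{VCCRMA21}. The two structural statements are theirs, and so are the stars and the random comb of stars. We replace the decomposition of the tree, its analysis, and the algorithm. Their dense Dissimilarity scheme was later used as a subroutine by \citet{AV23} for metric instances. For general weights, see the $0.585$ approximation for \ref{eq:rev} of \citet{AAV20} and the $0.74$ approximation for \ref{eq:dis} of \citet{NYA21}.

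Our marking is borrowed from data structures. \citet{HSV09} sample a suffix tree by marking the LCAs of regularly spaced leaves, so that every node agrees with a sampled node up to a few ``fringe'' leaves; \citet{Nav14} describes the variant that we use. What we add is the observation that this device gives the HC sketch theorems almost immediately.

Replacing a tree by a constant-sized tree of bins, and then assigning points to bins, is an older plan in phylogenetics. \citet{JKL01} used it for dense quartet consistency, and \citet{DJLL19} give a scheme for complete triplet instances. Related coarse trees appear in the work of \citet{CM23} and \citet{ACLM26}. Finally, Lemma~\ref{lem:sampling} is a known type of result on dense constraint satisfaction \citep{AFKK02,MS08}. We prove it in the Appendix by the block-by-block sampling argument that \citet{GGR98} used for \textsc{Max-Cut}.

\section{PRELIMINARIES}

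Throughout, $n\ge3$, $0<\epsilon\le1$, and $W$, $W^s$, $W^d$ are the sums of the weights $w$, $w^s$, $w^d$ over all pairs. Trees are rooted, and each internal node has at least two children. We identify a node with the set of leaves below it, and call this set a \emph{cluster}. Any two clusters of a tree are nested or disjoint, and $T_{ij}$ is the smallest cluster containing $i$ and $j$. A \emph{star} on a set $P$ is a node whose children are the points of $P$; if $|P|=1$, it is just that leaf. Optimal values always refer to binary trees.

\medskip
\noindent\textbf{A note on non-binary HC trees.} We use the convention of \citet{VCCRMA21}. Revenue is defined as before. In the dissimilarity terms, $|T_{ij}|$ is replaced by $d_T(i,j)$, the total size of the two children of $T_{ij}$ that contain $i$ and $j$. Thus $d_T(i,j)=|T_{ij}|$ whenever $T_{ij}$ has exactly two children.

For distinct $i,j,k$, write $ij|k$ if some cluster contains $i$ and $j$ but not $k$. At most one of $ij|k$, $ik|j$, $jk|i$ holds, and in a binary tree exactly one does. Since $n-|T_{ij}|=\#\{k: ij|k\}$ and $d_T(i,j)=2+\#\{k: ik|j\text{ or }jk|i\}$, we have the familiar expansion into triples
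\begin{equation}\label{eq:triples}
\hcc(T)=2W^d+\sum_{i<j}\ \sum_{k:\,ij|k}\big(w^s_{ij}+w^d_{ik}+w^d_{jk}\big).
\end{equation}
In particular, refining a tree to a binary tree decreases none of the objectives. We also need the standard lower bound on the optimum.

\begin{fact}\label{fact:random}
Some binary tree has $\hcc(T)\ge\frac{n-2}{3}W^s+\frac{2n}{3}W^d$. Hence the optimal revenue is at least $\frac{n-2}{3}W\ge\frac n9W$, and the optimal dissimilarity is at least $\frac{2n}{3}W$.
\end{fact}

\begin{proof}
Permute the leaves of any binary tree uniformly at random. By symmetry $ij|k$ has probability $1/3$, so $\E[n-|T_{ij}|]=(n-2)/3$ and $\E|T_{ij}|\ge 2n/3$.
\end{proof}

\begin{definition}
An instance has \emph{not all small weights} if, for constants $\rho,\tau>0$, at least a $\rho$ fraction of the pairs have weight at least $\tau$.
\end{definition}

\begin{definition}
An \emph{Efficient-PRAS} is a randomized algorithm that, given $\epsilon$, finds a $(1-\epsilon)$ approximation with high probability in time $f(1/\epsilon)\,n^{O(1)}$, for some function $f$.
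\end{definition}

\section{THE REVENUE CASE}

In this section we prove the following theorem. Subsection~\ref{sub:marks} builds the sketch, in a form that serves both objectives, and Subsection~\ref{sub:rev} bounds its revenue.

\begin{theorem}\label{thm:rev}
Let $T^O$ be an optimal revenue tree, and let $3\epsilon n\ge2$. There is a tree $T^R$ such that (i) $T^R$ has $\Theta(1/\epsilon)$ internal nodes, each with at most $3\epsilon n$ children, and (ii) $\rev(T^R)\ge(1-18\epsilon)\,\rev(T^O)$.
\end{theorem}

The condition $3\epsilon n\ge2$ is necessary for (i), since some node has at least two children. It is implicit in \citet{VCCRMA21}, whose constant in (ii) is $19$.

\subsection{Marking the Leaves}\label{sub:marks}

Fix a binary tree $T$ and an integer $1\le m\le n$. Order the leaves from left to right, so that every cluster is an interval. \emph{Mark} the leaves in positions $m,2m,3m,\dots$, and put
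\[
\mu=\lfloor n/m\rfloor,\qquad b=2(m-1).
\]

\begin{definition}
Let $C$ be a cluster of $T$ that contains a mark. Its \emph{core} $\core C$ is the smallest cluster containing all the marks of $C$, and its \emph{fringe} is $F_C=C\setminus\core C$. The \emph{frames} are defined recursively: $V$ is a frame, and if $C$ is a frame and $\core C$ is not a leaf, then the two children of $\core C$ are frames.
\end{definition}

Both children of a core contain a mark, by minimality, so the recursion is well defined.

\begin{lemma}\label{lem:frames}
\begin{enumerate}
\item[(a)] There are $2\mu-1$ frames. Their fringes, together with the marks, partition $V$, and each fringe has at most $b$ points.
\item[(b)] Let $U$ be any tree on $V$ in which all frames and their cores are clusters. Let $i\ne j$, and let $C$ be the smallest frame containing $i$ and $j$. Then
\[
U_{ij}\subseteq F_C\qquad\text{or}\qquad \core C\subseteq U_{ij}\subseteq C .
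\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each frame is the disjoint union of its fringe and either one mark or two smaller frames. This gives the partition, and shows that the frames form a binary tree with $\mu$ leaves. A fringe consists of two unmarked intervals, one on each side of the core, and each has at most $m-1$ points.

(b) Since $C$ is a cluster of $U$, we have $U_{ij}\subseteq C$. A cluster of $U$ strictly inside $\core C$ lies within one of the two frames that partition $\core C$, so it cannot contain both $i$ and $j$. Hence $U_{ij}$ either contains $\core C$ or is disjoint from it.
\end{proof}

Now fix an integer $q\ge1$. Algorithm~\ref{alg:sketch} keeps the frames and their cores, and rebuilds each fringe as $q$ stars (see Figure~\ref{fig:sketch}). Let $S=\textsc{Sketch}(V)$.

\medskip
\begin{algorithm}[H]
\caption{$\textsc{Sketch}(C)$, which returns a tree on the frame $C$.}\label{alg:sketch}
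\eIf{$\core C$ is a leaf}{$X\leftarrow$ that leaf.\;}{$X\leftarrow$ a new node over $\textsc{Sketch}(C')$ and $\textsc{Sketch}(C'')$, where $C',C''$ are the children of $\core C$.\;}
Split $F_C$ uniformly at random into $q$ \emph{parts} whose sizes differ by at most one.\;
\For{each nonempty part $P$}{$X\leftarrow$ a new node whose two children are $X$ and a star on $P$.\;}
\Return $X$.\;
\end{algorithm}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.65]
\draw (0,4) node[above]{$C$} -- (0,1) node[right]{$\core C$};
\foreach \y/\s in {4/-1,3.2/1,2.4/-1}{
  \draw (0,\y) -- (1.6*\s,\y-0.4);
  \draw[fill=gray!30] (1.6*\s,\y-0.4) -- ++(-0.4,-0.7) -- ++(0.8,0) -- cycle;
}
\draw (0,1) -- (-0.8,0) node[below]{$C'$};
\draw (0,1) -- (0.8,0) node[below]{$C''$};
\draw[->,thick] (3.4,2) -- (5.4,2);
\begin{scope}[xshift=7.5cm]
\draw (0,4) node[above]{$C$} -- (0,1) node[right]{$\core C$};
\foreach \y in {4,2.6}{
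  \draw (0,\y) -- (1.8,\y-0.3);
  \foreach \x in {-0.6,-0.2,0.2,0.6}{
    \draw (1.8,\y-0.3) -- (1.8+\x,\y-0.9);
    \fill[gray] (1.8+\x,\y-0.9) circle (3pt);
  }
}
\draw (0,1) -- (-0.8,0) node[below]{$C'$};
\draw (0,1) -- (0.8,0) node[below]{$C''$};
\end{scope}
\end{tikzpicture}
\caption{One frame in $T$ (left) and in $S$ with $q=2$ (right). The fringe is gray.}
\label{fig:sketch}
\end{figure}

By construction, all frames and their cores are clusters of $S$, so Lemma~\ref{lem:frames}(b) applies to both $T$ and $S$. Each internal node of $S$ is of one of two kinds: it is the star on a part, with at most $\lceil b/q\rceil$ children, or it has two children and contains a mark. The number of internal nodes is at most
\begin{equation}\label{eq:count}
(\mu-1)+2q(2\mu-1)\le 5qn/m .
\end{equation}

\subsection{A Reduction to Constant Sketches}\label{sub:rev}

\begin{lemma}\label{lem:upper}
If $q=1$, then $|S_{ij}|\le|T_{ij}|+b$ for all $i\neq j$.
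\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:frames}(b) to $T$. If $T_{ij}\subseteq F_C$, then $i$ and $j$ lie in the star on $F_C$, so $|S_{ij}|\le b$. Otherwise $\core C\subseteq T_{ij}$, and $|S_{ij}|\le|C|\le|\core C|+b\le|T_{ij}|+b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rev}]
Let $T^R=S$ for $T=T^O$, $m=\lceil\epsilon n\rceil$ and $q=1$. Then $b\le2\epsilon n$, so every node has at most $\max\{2,b\}\le3\epsilon n$ children. This forces at least $1/(3\epsilon)$ internal nodes, and by \eqref{eq:count} there are at most $5/\epsilon$. By Lemma~\ref{lem:upper} and Fact~\ref{fact:random},
\[
\rev(T^R)\ge\rev(T^O)-2\epsilon nW\ge(1-18\epsilon)\,\rev(T^O).\qedhere
\]
\end{proof}

\section{THE DISSIMILARITY CASE}

In this section we use the same construction with $q=\Theta(1/\epsilon)$. As before, the condition on $n$ is necessary for (i).

\begin{theorem}\label{thm:dis}
Let $T^O$ be an optimal dissimilarity tree, and let $3\epsilon^2n\ge2$. There is a tree $T^D$ such that (i) $T^D$ has $\Theta(1/\epsilon^2)$ internal nodes, each with at most $3\epsilon^2n$ children, and (ii) $\dis(T^D)\ge(1-\epsilon)\,\dis(T^O)$.
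\end{theorem}

\begin{lemma}\label{lem:lower}
For every $q$, if $i$ and $j$ do not lie in a common part, then $d_S(i,j)\ge|T_{ij}|-b$.
\end{lemma}

\begin{proof}
The node $S_{ij}$ is not the star on a part, so it has two children and contains a mark. It therefore lies in no fringe, and Lemma~\ref{lem:frames}(b) gives $\core C\subseteq S_{ij}$. Hence $d_S(i,j)=|S_{ij}|\ge|C|-b\ge|T_{ij}|-b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dis}]
Take $T=T^O$, $m=\lceil\epsilon n/6\rceil$ and $q=\lceil3/\epsilon\rceil$, so that $b\le\epsilon n/3$ and $n/q\le\epsilon n/3$. Every node of $S$ has at most $\max\{2,\,1+\epsilon^2n/9\}\le3\epsilon^2n$ children. This forces at least $1/(3\epsilon^2)$ internal nodes, and by \eqref{eq:count} there are at most $120/\epsilon^2$. So (i) holds for every outcome of the random splits.

Two points of a fringe of size $h$ fall in a common part with probability at most
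\[
\frac{\lceil h/q\rceil-1}{h-1}\le\frac1q ,
\]
and in that event the pair loses at most $n$. By Lemma~\ref{lem:lower}, every pair therefore satisfies $\E[d_S(i,j)]\ge|T^O_{ij}|-b-n/q$. By Fact~\ref{fact:random},
\[
\E[\dis(S)]\ge\dis(T^O)-\tfrac23\epsilon nW\ge(1-\epsilon)\,\dis(T^O).
\]
Let $T^D$ be an outcome whose dissimilarity is at least the expectation.
\end{proof}

\section{HIERARCHICAL CORRELATION CLUSTERING}

In this section we turn the sketch into an algorithm. We work with \ref{eq:hcc}, since it contains the other objectives, and write $\OPT$ for its optimal value.

\subsection{An Additive Approximation Scheme}

\begin{theorem}\label{thm:additive}
For $0<\delta\le1$, a randomized algorithm with running time $2^{O(\delta^{-4}\log(2/\delta))}n^{O(1)}$ finds, with probability at least $1-2^{-n}$, a binary tree of value at least $\OPT-\delta n^3$.
\end{theorem}

Once the shape of the sketch is fixed, placing the points is a constraint satisfaction problem on triples. We solve it with the following standard lemma, proved in the Appendix.

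\begin{lemma}\label{lem:sampling}
For labelings $x:V\to\{1,\dots,K\}$, let $\Phi(x)=\sum_{\{i,j,k\}}f_{ijk}(x_i,x_j,x_k)$, where the sum is over all triples of distinct points and the given functions $f_{ijk}$ take values in $[0,1]$. For $0<\gamma\le1$, one can compute in time $K^{O(K/\gamma^3)}n^{O(1)}$ a random labeling $x$ with $\E[\max\Phi-\Phi(x)]\le\gamma n^3$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
Let $S$ be built from an optimal tree with $m=\lceil\delta n/6\rceil$ and $q=1$. By Lemmas~\ref{lem:upper} and~\ref{lem:lower}, each pair loses at most $b$ in each of the two sums of \ref{eq:hcc}, except that a pair inside a fringe may lose up to $n$ in the second sum. There are at most $nb/2$ such pairs, and $b\le\delta n/3$, so
\[
\hcc(S)\ge\OPT-2b\tbinom n2-\tfrac12bn^2\ge\OPT-\tfrac12\delta n^3 .
\]

Given a binary tree $R$ and a map $x$ from $V$ to the leaves of $R$, let $R_x$ be the tree on $V$ whose clusters are the singletons and the nonempty preimages of clusters of $R$. Collapsing each nonempty fringe of $S$ to a leaf shows that $S=R_x$ for some $x$ and some $R$ with at most $3\mu\le18/\delta$ leaves. In any tree $R_x$, the relation $ij|k$ holds exactly when a cluster of $R$ contains $x_i$ and $x_j$ but not $x_k$. So by \eqref{eq:triples}, for fixed $R$ we have $\hcc(R_x)=2W^d+3\Phi(x)$, with $\Phi$ as in Lemma~\ref{lem:sampling}.

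The algorithm enumerates the $2^{O(1/\delta)}$ shapes $R$ with at most $18/\delta$ leaves. For each, it runs Lemma~\ref{lem:sampling} independently $n$ times with $\gamma=\delta/12$. It returns a binary refinement of the best tree $R_x$ found. For the shape of $S$, Markov's inequality shows that each run gives $\hcc(R_x)\ge\hcc(S)-\frac12\delta n^3$ with probability at least $1/2$.
\end{proof}

\subsection{An Efficient-PRAS for Instances with Not All Small Weights}

\begin{corollary}\label{cor:epras}
For each constant $\kappa>0$, \ref{eq:hcc} has an Efficient-PRAS on instances with $W^s+W^d\ge\kappa\binom n2$. In particular, there is an Efficient-PRAS for \ref{eq:rev} and \ref{eq:dis} on instances with not all small weights, and for $\texttt{HCC}^{\pm}$ on all instances.
\end{corollary}

\begin{proof}
By Fact~\ref{fact:random}, $\OPT\ge\frac{n-2}{3}\kappa\binom n2\ge\kappa n^3/27$. Apply Theorem~\ref{thm:additive} with $\delta=\kappa\epsilon/27$. For \ref{eq:rev} and \ref{eq:dis}, set $w^d=0$ or $w^s=0$ and take $\kappa=\rho\tau$. For $\texttt{HCC}^{\pm}$, take $\kappa=1$.
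\end{proof}

\begin{remark}
The corollary also covers the metric-based similarity instances of \citet{VCCRMA21}. After their normalization, the points lie in a metric of diameter $1$ and constant doubling dimension, and $w_{ij}$ is an $\ell$-Lipschitz function of the distance that equals $1$ at distance $0$, with $\ell=O(1)$. Partition the points into $N=O(1)$ sets of diameter at most $1/(2\ell)$. At least $n^2/(2N)-n/2$ pairs lie within a common set, and each has weight at least $1/2$. So $\kappa=1/(4N)$ works for $n\ge2N$, and smaller instances can be solved exhaustively.
\end{remark}

\section{CONCLUSION}

The tree induced by equally spaced leaves of an optimal tree is a near-optimal sketch for both \ref{eq:rev} and \ref{eq:dis}. The proof uses only that clusters are intervals and that they are nested or disjoint. The extra factor of $1/\epsilon$ in Theorem~\ref{thm:dis} arises in separating pairs within a fringe. It would be interesting to know how many internal nodes the Dissimilarity objective needs when stars may be of any size.

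\appendix

\section{DEFERRED PROOF OF LEMMA~\ref{lem:sampling}}

\begin{proof}[Proof of Lemma~\ref{lem:sampling}]
Put $t=\lceil1/\gamma\rceil$ and $r=\lceil4K/\gamma^2\rceil$. Split $V$ into blocks $V_1,\dots,V_t$ of size at most $\lceil n/t\rceil$. For each block, independently, draw $r$ pairs uniformly from $V\times V$, with replacement. For a point $i\in V_s$, a label $a$ and a labeling $x$, define
\[
g_i(a,x)=\sum_{j<k,\ \ j,k\notin V_s}f_{ijk}(a,x_j,x_k).
\]
Let $\tilde g_i(a,x)$ be $n^2/r$ times the same sum restricted to the pairs $(j,k)$ drawn for $V_s$, counted with multiplicity.

Let $x^0$ maximize $\Phi$. Obtain $x^s$ from $x^{s-1}$ by giving each $i\in V_s$ the least label $a$ that maximizes $\tilde g_i(a,x^{s-1})$. We bound the loss in step $s$, conditioned on $x^{s-1}$, which is independent of the sample for $V_s$. Each $\tilde g_i(a,x^{s-1})$ is an average of $r$ independent variables in $[0,n^2]$ with mean $g_i(a,x^{s-1})$, so its variance is at most $n^4/(4r)$. Bounding a maximum by the square root of a sum of squares gives
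\[
\E\max_a\big|\tilde g_i(a,x^{s-1})-g_i(a,x^{s-1})\big|\le\sqrt{Kn^4/(4r)}\le\gamma n^2/4 .
\]
Hence the new label of $i$ lowers $g_i$ by at most $\gamma n^2/2$ in expectation. The sums $g_i$, for $i\in V_s$, account for all triples with exactly one point in $V_s$. Triples with no point in $V_s$ are unchanged. The remaining triples number at most $n\binom{|V_s|}{2}\le\gamma n^2|V_s|/2$, and each loses at most $1$. So step $s$ loses at most $\gamma n^2|V_s|$ in expectation, and $\E[\Phi(x^0)-\Phi(x^t)]\le\gamma n^3$.

The algorithm does not know $x^0$. However, given the samples, the labels of $x^t$ on $V_s$ are determined by the at most $2r$ labels that $x^{s-1}$ gives to the points drawn for $V_s$. Trying all values of these labels, for all $s$, produces at most $K^{2rt}=K^{O(K/\gamma^3)}$ labelings, one of which is $x^t$. The algorithm returns the best of them.
\end{proof}

\end{document}
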